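\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Extensions of pseudoline arrangements]{The minimum number of extensions of a
pseudoline arrangement -- a square root law and two consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a pseudoline can be added to every simple arrangement of $n$ pseudolines in
$2^{\Omega(\sqrt{n})}$ ways, and we construct simple arrangements of $n$ straight lines for
which there are only $2^{O(\sqrt{n})}$ ways. This also determines, up to a constant factor, how
many vertices of a simple arrangement can always be joined by a new pseudoline, as well as the
logarithm of the least number of cubical tilings of a generic zonotope with $n$ generators in
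dimension $n-3$.
\end{abstract}

\maketitle

\section{Introduction}

A {\it pseudoline} is a simple closed curve in the real projective plane that does not
disconnect it. An {\it arrangement} is a finite set of pseudolines any two of which meet in
exactly one point, where they cross. It is {\it simple} if no point lies on three pseudolines.
The pseudolines decompose the plane into vertices, edges and cells. An {\it extension} of a
simple arrangement $\A$ is a further pseudoline which forms a simple arrangement together with
$\A$. We identify extensions that meet the same edges, and we write $e(\A)$ for their number.
Throughout, arrangements have $n \ge 3$ pseudolines.

\medskip

Extensions are the standard tool for counting arrangements. Knuth \cite{knuth} called the
extensions through a marked cell {\it cutpaths}, proved that there are at most $3^n$ of them,
and deduced an upper bound for the number $B_n$ of simple arrangements in the Euclidean plane.
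Felsner and Valtr \cite{fv} lowered the base from $3$ to $2.487$, and Dallant \cite{dallant}
lowered it further to obtain $B_n \le 2^{0.6496 n^2}$ for large $n$. Exponential growth is also
what one finds in examples. By a formula of Ziegler \cite{ziegler}, the cyclic arrangement has
$\frac{1}{2}(2^n+n2^{n-2}-2n)$ extensions. Moreover, $B_{n+1}/B_n$ is the average number of
cutpaths, and Cort\'es K\"uhnast, Dallant, Felsner and Scheucher \cite{cdfs} proved
$B_n \ge 2^{0.2721 n^2}$ for large $n$.

\medskip

Here we solve the opposite extremal problem: how few extensions can a simple arrangement have?
We know of no earlier work that states or bounds this minimum. An exponential lower bound would
allow Knuth's induction to be run from below. It turns out that there is no such bound, not even
for straight lines.

\begin{theo}
\label{count}
Every simple arrangement $\A$ of $n$ pseudolines satisfies
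$$
e(\A) \ge 2^{\sqrt{n}/7-2}.
$$
There is a constant $C$ such that, for every $n$, some simple arrangement of $n$ straight lines
has at most $2^{C\sqrt{n}}$ extensions.
\end{theo}

Next we describe two companion results. The first concerns Levi's enlargement lemma \cite{levi},
by which any two points that do not lie on a common pseudoline of $\A$ can be joined by a new
pseudoline. For three prescribed points this is false in general. We determine how many vertices
can be joined if we are free to choose them.

\begin{theo}
\label{join}
For every simple arrangement $\A$ of $n$ pseudolines there is a pseudoline $\ell \notin \A$
through at least $\sqrt{n}/7-1$ vertices of $\A$ such that $\A \cup \{\ell\}$ is an arrangement.
For every $n$ there is a simple arrangement of $n$ straight lines for which each such $\ell$
contains only $O(\sqrt{n})$ vertices.
\end{theo}

The closest earlier result that we know is the theorem of Aronov et al.\ \cite{aronov} that $n$
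points in general position contain two mutually avoiding subsets of size $\Omega(\sqrt{n})$.
Dually, it provides a grid in a {\it subarrangement}. This does not imply Theorem~\ref{join}, as
the diagonal of such a grid may cross the remaining lines more than once.

\medskip

The second result concerns zonotopes. A $d$--dimensional zonotope is {\it generic} if any $d$ of
its generators are linearly independent, and a {\it cubical tiling} is a face--to--face tiling
by translates of the parallelepipeds spanned by $d$ of the generators.

\begin{theo}
\label{tile}
The least number of cubical tilings of a generic $(n-3)$--dimensional zonotope with $n$
generators is $2^{\Theta(\sqrt{n})}$.
\end{theo}

In Section~\ref{master} we translate extensions into walks and state a master theorem, from
which the three theorems are deduced in Section~\ref{deduce}. The master theorem is proved in
Section~\ref{proof}. Section~\ref{future} lists what our methods leave open.

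\section{Geodesics and the master theorem}
\label{master}

We lift $\A$ to the sphere. Each pseudoline becomes a centrally symmetric closed curve with
$2(n-1)$ edges, which we call a {\it circle}. Each cell is a polygon with at least three sides,
and these lie on distinct circles. The cell antipodal to $c$ is denoted by $-c$.

\medskip

A {\it step} leads from a cell across one of its sides to the neighboring cell, and a {\it walk}
is a sequence of consecutive steps. A walk that crosses no circle twice is a {\it geodesic}. Let
$d(c,c')$ be the number of circles that separate $c$ from $c'$. A walk from $c$ to $c'$ is a
geodesic if and only if it has $d(c,c')$ steps. We use the standard fact that any two cells are
joined by a geodesic, see \cite[Section~4.2]{om}. Since $d(c,c')+d(c',-c)=n$, every geodesic
that starts in $c$ can be continued to a geodesic from $c$ to $-c$.

\medskip

Apart from its two ends, a geodesic from $c$ to $-c$ contains no two equal or antipodal cells.
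It therefore projects to a simple closed curve which crosses every pseudoline once, that is, to
an extension. Conversely, the lift of an extension through $c$ consists of exactly two geodesics
from $c$ to $-c$.

\medskip

Two consecutive steps form a {\it corner} if they enter and leave a cell through adjacent sides.
The walk then passes three of the four cells around the common vertex of these sides. To
{\it flip} the corner is to replace the middle cell by the fourth one. This exchanges the order
in which two circles are crossed and changes nothing else, so it turns geodesics into geodesics.
Corners are {\it disjoint} if they have no step in common. We let $w(\A)$ be the largest number
of pairwise disjoint corners on a geodesic.

\medskip

Now we define the extremal arrangement. Let $m=n-2$, let $N=2^r$ be the least power of two with
$N \ge m$, and set $M=2N$. For $0 \le i < m$ with binary expansion
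$i=\sum_{k=0}^{r-1} i_k 2^k$, put
$$
t_i=\sum_{k=0}^{r-1} i_k \, 2^{r-1-k} \qquad \text{and} \qquad
\varepsilon_i=(-1)^{i_0+i_1+\dots+i_{r-1}}.
$$
The arrangement $\LL_n$ consists of the $x$--axis, the line at infinity and the lines
\begin{equation}
\label{lines}
L_i: \quad y=\varepsilon_i M^i (x-t_i), \qquad 0 \le i < m.
\end{equation}
The points $(t_i,i)$ belong to the van der Corput set from discrepancy theory, see
\cite{matousek}. The use of rapidly growing coordinates, which makes straight lines behave like
axis--parallel hooks, is the idea behind the stretched grid of Bukh, Matou\v{s}ek and Nivasch
\cite{bmn}.

\begin{theo}
\label{main}
Let $n \ge 3$.
\begin{enumerate}
\item If $\A$ is a simple arrangement of $n$ pseudolines and $w=w(\A)$, then
$$
48 \, w(w+1) \ge n-1.
$$
\item The arrangement $\LL_n$ is simple, and $e(\LL_n)=2^{O(\sqrt{n})}$.
\end{enumerate}
\end{theo}

\section{Extensions, vertices on a new pseudoline and tilings}
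\label{deduce}

We start with Theorem~\ref{count}. Part (1) of Theorem~\ref{main} gives
$(w+1)^2 \ge w(w+1)+1 \ge n/48$, and thus
\begin{equation}
\label{wlow}
w(\A) \ge \sqrt{n}/7-1.
\end{equation}
Take a geodesic with $w(\A)$ disjoint corners and continue it to the antipode of its first cell
$c$. The corners can be flipped independently, which yields $2^{w(\A)}$ geodesics from $c$ to
$-c$. At most two of them belong to the same extension. Hence
\begin{equation}
\label{ew}
e(\A) \ge 2^{w(\A)-1}.
\end{equation}
Theorem~\ref{count} follows from \eqref{wlow}, \eqref{ew} and part (2) of Theorem~\ref{main}.

\medskip

For Theorem~\ref{join}, observe that $w(\A)$ is precisely the largest number of vertices on a
new pseudoline. Indeed, an extension with $k$ disjoint corners can be pulled onto the $k$
vertices of these corners, and it still crosses each pseudoline once. Conversely, pushing a new
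pseudoline off its $k$ vertices produces $k$ disjoint corners. So the first assertion is
\eqref{wlow}, and the second holds because $w(\LL_n) \le 1+\log_2 e(\LL_n)=O(\sqrt{n})$.

\medskip

Finally, we turn to Theorem~\ref{tile}. By the Bohne--Dress theorem \cite{rz}, the cubical
tilings of a generic zonotope are in bijection with the uniform single element liftings of the
oriented matroid of its generators. By duality, these correspond to the uniform single element
extensions of the dual oriented matroid. For $n$ generators in dimension $n-3$, the dual is
given by a simple arrangement $\A$ of $n$ straight lines, and every such arrangement occurs. By
the topological representation theorem, its uniform single element extensions are the extensions
of $\A$, each taken with both orientations, see \cite[Chapters~6 and 7]{om}. The number of
cubical tilings is therefore $2e(\A)$, and Theorem~\ref{count} applies.

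\section{Proof of Theorem~\ref{main}}
\label{proof}

For part (1), fix $\A$ and write $w=w(\A)$. We use the Petrie walks of the dual graph. A
{\it zigzag} is a walk in which any two consecutive steps form a corner, and in which the
vertices of these corners lie alternately to the left and to the right. A zigzag with $j$ steps
has $\lfloor j/2 \rfloor$ disjoint corners, so
\begin{equation}
\label{short}
\text{a zigzag with $2w+2$ steps is not a geodesic.}
\end{equation}
The plan is to show that the many double crossings forced by \eqref{short} can be assembled into
one geodesic with many corners.

\medskip

A {\it lens} of the circle $\ell$ is a zigzag $s_0,s_1,\ldots,s_{j+1}$ such that $s_0$ and
$s_{j+1}$ cross $\ell$, while $s_0,\ldots,s_j$ cross distinct circles. Its {\it interior} is the
geodesic $s_1,\ldots,s_j$. We claim that
\begin{equation}
\label{length}
2 \le j \le 2w.
\end{equation}
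The upper bound follows from \eqref{short}, applied to $s_0,\ldots,s_j$. Adjacent sides of a
cell lie on distinct circles, so $j \not= 0$. If $j=1$, then both endpoints of the edge crossed
by $s_1$ would lie on $\ell$. This edge would be half of a circle, which is impossible for
$n \ge 3$.

\medskip

The cells which lie on a given side of $\ell$ and have an edge on $\ell$ form a closed walk with
$2(n-1)$ steps, which we call a {\it rim} of $\ell$. There are $2n$ rims altogether. Any $n-1$
consecutive steps of a rim cross each of the other circles once. They form a geodesic, which we
call a {\it window}. The interior of a lens of $\ell$ joins two cells of the same rim of $\ell$.
As it is a geodesic with $j$ steps, these two cells are also joined by an arc of the rim with $j$
steps. We call such an arc the {\it base} of the lens.

\begin{lem}
\label{many}
There are a circle $\ell$ and a rim of $\ell$ such that at least $(n-1)/(w+1)$ cells of this rim
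are the first cell of the interior of a lens of $\ell$.
\end{lem}

{\it Proof.} A {\it flag} is a step together with an endpoint $v$ of the edge that it crosses.
There are $2n(n-1)$ edges and thus $8n(n-1)$ flags. The {\it successor} of a flag leaves the cell
just entered through its other side at $v$, and carries the endpoint of that side which is
different from $v$. The successor map is a permutation of the flags, and its iteration traces out
the zigzags.

Call a flag {\it good} if an initial segment of its zigzag is a lens. By \eqref{short}, any
$2w+2$ successive flags cross some circle twice. A shortest segment in which this happens is a
lens, so one of these flags is good. As the successor map is a permutation, there are at least
$8n(n-1)/(2w+2)$ good flags.

The step of a flag crosses a circle and enters a cell of one of its two rims. Hence one of the
$2n$ rims receives at least $2(n-1)/(w+1)$ good flags. Each cell of this rim receives only two
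flags, since it has only one side on the circle. \qed

\medskip

Now we prove part (1). If $4w>n+1$ there is nothing to show, so let $4w \le n+1$. Take the rim
from Lemma~\ref{many}, let $p \ge (n-1)/(w+1)$ be the number of cells that it provides, and
choose one lens for each of them.

The rim has $2(n-1)$ windows, and a base with $j$ steps is contained in $n-j$ of them. By
\eqref{length}, we have $n-j \ge (n-1)/2$. Therefore some window contains the bases of at least
$p/4$ of the chosen lenses. The interiors of these lenses start in distinct cells, and each of
these cells is an end of a step of the respective base. Since a step has two ends, the union of
these bases has at least $p/8$ steps.

Choose a minimal subfamily of these bases with the same union, and number its members from left
to right. By minimality, members whose numbers differ by at least two have no step in common.
Thus either the odd--numbered or the even--numbered members are bases without common steps and
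with at least $p/16$ steps in total.

In the window, replace each of these bases by the interior of its lens, reversed if necessary.
The new walk has the same ends and the same number of steps as the window, so it is a geodesic.
An interior with $j \ge 2$ steps contributes $\lfloor j/2 \rfloor \ge j/3$ disjoint corners.
Consequently,
$$
w \ge \frac{p}{48} \ge \frac{n-1}{48(w+1)},
$$
and this is part (1).

\medskip

For part (2), we first record that both signs are well distributed. An {\it interval} is a set
of consecutive integers.

\begin{lem}
\label{net}
Let $T \subseteq \{0,\ldots,N-1\}$ and $I \subseteq \{0,\ldots,m-1\}$ be intervals with
$|T| \, |I| \ge 16N$. Then, for each $\varepsilon \in \{1,-1\}$, there is an $i \in I$ with
$t_i \in T$ and $\varepsilon_i=\varepsilon$.
\end{lem}

{\it Proof.} An interval with at least $2^{\alpha+1}-1$ elements contains a dyadic interval
$\{q2^\alpha,\ldots,(q+1)2^\alpha-1\}$. Hence $T$ and $I$ contain dyadic intervals $T'$ and $I'$
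of sizes $2^\alpha>|T|/4$ and $2^\beta>|I|/4$, and so $\alpha+\beta>r$. The condition $i \in I'$
prescribes the $r-\beta$ highest binary digits of $i$, and the condition $t_i \in T'$ prescribes
the $r-\alpha$ lowest. At least one digit remains free, and it can be used to choose
$\varepsilon_i$. \qed

\medskip

Next we locate the crossings of the lines \eqref{lines}. Let $h<j$ and suppose that
$M^j|x-t_j| \le M^h|x-t_h|$. Then $M|x-t_j| \le |x-t_j|+N-1$, and therefore
\begin{equation}
\label{near}
|x-t_j| \le \frac{N-1}{2N-1}<\frac{1}{2}.
\end{equation}
In particular, this holds at the point $L_h \cap L_j$. As the $t_j$ are distinct integers, no
three of the lines $L_i$ are concurrent. They also meet the $x$--axis in distinct points and have
distinct non--zero slopes. Thus $\LL_n$ is simple.

\medskip

We now work in the open upper half--plane, where each $L_i$ has a left and a right side. The
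wedge
$$
R_i=\{(x,y): 0<y<\varepsilon_i M^i(x-t_i)\}
$$
is the right side of $L_i$ if $\varepsilon_i=1$, and the left side if $\varepsilon_i=-1$.

\begin{lem}
\label{side}
Let $i$ and $j$ be distinct and greater than $h$. Then $L_j \cap R_h$ lies to the right of $L_i$
if $t_i<t_j$, and to the left of $L_i$ if $t_i>t_j$.
\end{lem}

{\it Proof.} A point $(x,y) \in L_j \cap R_h$ satisfies $y=M^j|x-t_j|<M^h|x-t_h|$. By
\eqref{near}, we have $y<M^hN$ and $|x-t_i|>1/2$, and $x-t_i$ has the sign of $t_j-t_i$. The
point of $L_i$ with ordinate $y$ has abscissa $t_i \pm y/M^i$, and $y/M^i<N/M=1/2$. \qed

\medskip

The {\it height} of a cell in the upper half--plane is the least $i$ for which it lies in $R_i$,
or $m$ if there is no such $i$. An {\it ascent} is a geodesic in the upper half--plane whose last
cell has the greatest height among its cells. We allow ascents without steps.

\begin{lem}
\label{ascent}
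The number of ascents is $2^{O(\sqrt{n})}$.
\end{lem}

{\it Proof.} There are $O(n^3)$ choices for the first cell $c$ and the final height $H$. We fix
both, together with a point of $c$ whose abscissa $x_0$ is not an integer.

First we encode the ascents. A step that lowers the height to $i$ enters $R_i$. As $L_i$ is not
crossed again, the last cell would have height at most $i$, contrary to the definition of an
ascent. So the height never decreases. A step from a cell of height $h$ therefore either crosses
$L_h$ and raises the height, or it crosses a line $L_j$ with $j>h$ inside $R_h$ and keeps the
height. We call steps of the second kind {\it level}.

From a given cell there is at most one level step to the right. For otherwise the cell would lie
to the left of two lines $L_i$ and $L_j$ with $i,j>h$ and $t_i<t_j$, and it would have a side in
$L_j \cap R_h$, which contradicts Lemma~\ref{side}. Likewise, there is at most one level step to
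the left. Since a step cannot be undone, all level steps at height $h$ have the same direction.
Let $z_h$ be their number, taken negative if they go to the left, and let $z_h=0$ if the height
$h$ does not occur. Then the ascent is determined by $c$ and $(z_0,\ldots,z_H)$.

Next we bound the $z_h$. Suppose that a level step at height $h$ crosses $L_j$, and that
$t_j>x_0$. There is no $i$ with
$$
h<i<H, \qquad x_0<t_i<t_j \qquad \text{and} \qquad \varepsilon_i=1.
$$
Indeed, for such an $i$ the first cell is outside $R_i$ because $x_0<t_i$, the step takes place
inside $R_i$ by Lemma~\ref{side}, and the last cell is outside $R_i$ because $i<H$. So $L_i$
would be crossed twice. If $t_j<x_0$, the same argument excludes all $i$ with $h<i<H$,
$t_j<t_i<x_0$ and $\varepsilon_i=-1$. Let $a_j$ be the number of elements of $\{0,\ldots,N-1\}$
that lie strictly between $x_0$ and $t_j$. In both cases Lemma~\ref{net} gives
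$$
a_j \, (H-h-1)<16N.
$$
Let $1 \le k \le r$. If $H-h \ge 2^k$, then $H-h-1 \ge 2^{k-1}$ and thus $a_j<32N/2^k$. This
leaves at most $32N/2^k$ values of $t_j$ on either side of $x_0$. No line is crossed twice, and
so
\begin{equation}
\label{block}
\sum_{h: \; 2^k \le H-h<2^{k+1}} |z_h| \le \frac{64N}{2^k}.
\end{equation}

It remains to count the solutions of \eqref{block}. Put $u=2^k$, $s=64N/2^k$, $\mu=\min(u,s)$
and $\rho=\max(u,s)/\mu$. There are at most $u$ unknowns, and at most $\mu$ of them are
non--zero. The number of solutions is therefore at most
$$
2^\mu \binom{u+s}{\mu} \le (4 \mathrm{e} \rho)^\mu \le \exp\left(4\mu\rho^{1/4}\right)
=\exp\left(32\sqrt{N} \, \rho^{-1/4}\right),
$$
where we have used $\ln \rho \le 4(\rho^{1/4}-1)$ and $\mu\sqrt{\rho}=\sqrt{us}=8\sqrt{N}$. If
$\kappa$ is the real number with $2^\kappa=8\sqrt{N}$, then $\rho^{-1/4}=2^{-|k-\kappa|/2}$. The
sum of these numbers over all $k$ is at most $2/(1-2^{-1/2})<7$.

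Since $H \le N$, the blocks in \eqref{block} contain all $z_h$ except $z_H$ and $z_{H-1}$, each
of which takes at most $2N+1$ values. Altogether there are at most
$$
O(n^3) \, (2N+1)^2 \exp\left(224\sqrt{N}\right)
$$
ascents. As $N<2n$, the lemma follows. \qed

\medskip

Cut a geodesic in the upper half--plane at a cell of greatest height. The first part and the
reverse of the second part are ascents. By Lemma~\ref{ascent}, there are $2^{O(\sqrt{n})}$
geodesics in the upper half--plane. The reflection $y \mapsto -y$ replaces each $\varepsilon_i$
by $-\varepsilon_i$, which does not affect Lemma~\ref{net}. Hence the same bound holds in the
lower half--plane.

Finally, an extension of $\LL_n$ crosses the $x$--axis once and the line at infinity once. These
two points divide it into a geodesic in the upper half--plane and a geodesic in the lower
half--plane, and the two geodesics determine the extension. Thus $e(\LL_n)=2^{O(\sqrt{n})}$,
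which completes the proof of Theorem~\ref{main}. \qed

\section{Remarks and open questions}
\label{future}

Simplicity cannot be dropped from Theorem~\ref{count}. If $n-1$ of the $n$ lines pass through one
point, then only $2(n-1)$ extensions avoid all vertices.

\medskip

Our results do not improve the bounds on $B_n$ or on the largest number of cutpaths. They do show
that the two sides of Knuth's problem behave differently. Multiplying the worst case numbers of
extensions gives an upper bound of the correct order $2^{\Theta(n^2)}$, but a lower bound of only
$2^{\Theta(n^{3/2})}$.

\medskip

The arrangements $\LL_n$ are also hard to sweep. Consider wiring diagrams in which several
disjoint pairs of adjacent wires may cross in the same column. The crossings of a column lie on a
new pseudoline. By Theorem~\ref{join}, every such diagram of $\LL_n$ has $\Omega(n^{3/2})$
columns, however the projective plane is cut open. We do not know whether $O(n^{3/2})$ columns
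suffice for every simple arrangement.

\medskip

We have made no effort to optimize the constants, and we do not know whether
$n^{-1/2}\log_2 \min_{\A} e(\A)$ converges. It would also be interesting to find the least number
of extensions of a simple arrangement of pseudohyperplanes in higher dimensions. In the
realizable case this amounts to extending Theorem~\ref{tile} to zonotopes of dimension $n-k$ for
fixed $k \ge 4$.

\end{document}
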